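\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pspec}{PSpec}

\title{A short proof of the Calabi-Yau criterion for the Lecoutre-Sierra algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Artin-Schelter regular, Calabi-Yau algebra, Nakayama automorphism, point module, Poisson spectrum}

\begin{document}

\begin{abstract}
Over a field $\kk$ of characteristic zero, Lecoutre and Sierra constructed quantisations $R(n,a)$ of $\kk[X_0,\dots,X_n]$ and found the value of $a$ for which $R(n,a)$ is Calabi-Yau. We give a short, self-contained proof of their theorem. The formula defining $R(n,a)$, applied to an exterior algebra, produces a bimodule resolution, and the Nakayama automorphism then comes from one integration by parts. We also give elementary proofs of their descriptions of the point modules and the prime spectrum.
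\end{abstract}

\maketitle

\section{Introduction}

Artin-Schelter regular algebras \cite{AS} serve as coordinate rings of noncommutative projective spaces, and the Calabi-Yau algebras \cite{Ginzburg} among them are those with trivial Nakayama automorphism. Deciding whether an algebra is Calabi-Yau therefore requires a computation of this automorphism, and the computation is often indirect.

Pym's classification \cite{Pym} of Calabi-Yau deformations of the polynomial ring in four variables contains an exceptional algebra, built from two noncommuting derivations by a formula of Coll, Gerstenhaber and Giaquinto \cite{CGG}. Lecoutre and Sierra \cite{LS} placed it in a family $R(n,a)$, with $n\geq1$ and $a\in\kk$, whose definition we recall in Section~\ref{NOTATION}. Our main purpose is to give a direct proof of the following result of theirs.

\begin{theorem}\label{ithm:CY}
{\rm (Theorem~\ref{thm:Nak}, Corollaries~\ref{cor:CY} and~\ref{cor:AS})}
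The algebra $R(n,a)$ is a quadratic, noetherian, Artin-Schelter regular domain of global dimension $n+1$. Its Nakayama automorphism is $(1+\Delta)^{\tau-1}$, where $\Delta$ is the derivation $X_i\mapsto X_{i-1}$ and $\tau=(n+1)a+\binom{n+1}{2}$. It is Calabi-Yau exactly when
\[ a=-\frac{(n+2)(n-1)}{2(n+1)}.\]
\end{theorem}

In \cite{LS}, regularity is proved by induction on $n$, using theorems of Levasseur \cite{Lev}. The algebras $R(n,a)$ are then shown to be Zhang twists of one another. A second induction finds the Nakayama automorphism by combining the homological identities of \cite{RRZ}, a result of Bj\"ork \cite{Bjork} on filtered Ext groups, and a rigidity lemma for automorphisms. Beck and Lecoutre \cite{BL} later extended the Calabi-Yau criterion to other pairs of linear derivations, under a technical condition.

Our proof needs no induction on $n$, no Zhang twists and no prior knowledge of regularity. Its only homological input beyond the definitions is the exactness of the commutative Koszul complex. We deform the exterior algebra by the same formula as the polynomial ring, and observe that integration on the result is a twisted trace (Lemma~\ref{lem:trace}). The twist is the Nakayama automorphism.

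Several of the ideas have precedents. The complex we use is the usual Koszul bimodule complex, and the principle that the Koszul dual determines the Nakayama automorphism is due to Van den Bergh \cite[Theorem~9.2]{VdB}. The interaction of twisting with Koszul algebras and their duals is studied in \cite{Davies,JH}. Lemma~\ref{lem:trace} is a finite-dimensional counterpart of the twisted trace on $\kappa$-Minkowski space \cite[Proposition~4.7]{DS}.

We also reprove the other two theorems stated in the introduction of \cite{LS}. Write $A(n,a)$ for the Poisson algebra that $R(n,a)$ quantises.

\begin{theorem}\label{ithm:spec}
{\rm (Theorem~\ref{thm:spec})}
The spaces $\Spec R(n,a)$ and $\Pspec A(n,a)$ are homeomorphic, and are finite unions of quasiprojective strata. For $n\geq3$ their dimension, meaning the largest dimension of a stratum, is $n-1$ for rational $a$ and $n-2$ otherwise.
\end{theorem}

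\begin{theorem}\label{ithm:points}
{\rm (Theorem~\ref{thm:points})}
Up to isomorphism, the point scheme of $R(n,a)$ is independent of $a$. Its support is a union $C_1\cup\dots\cup C_n\subseteq\PP^n$ of rational normal curves with $\deg C_k=k$.
\end{theorem}

Section~\ref{NOTATION} sets up the deformed product, and Section~\ref{NAKAYAMA} proves Theorem~\ref{ithm:CY}. The proof of that theorem uses nothing from the later sections. In Section~\ref{POINTS} we reduce Theorem~\ref{ithm:points} to a first order differential equation, and in Section~\ref{PRIMES} we prove Theorem~\ref{ithm:spec}.

\section{Notation and definitions}\label{NOTATION}

In this section we define the deformed product, in enough generality to cover exterior algebras. The field $\kk$ always has characteristic zero.

Let $S$ be an associative $\kk$-algebra with derivations $\Delta$ and $\Gamma$. Assume that $\Gamma$ is diagonalisable, and call its eigenvalues \emph{weights}. Assume also that $\Delta$ is locally nilpotent and lowers weights by $1$, that is, $[\Delta,\Gamma]=\Delta$. For $c\in\kk$ put
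\[\phi_c=(1+\Delta)^c=\sum_{k\geq0}\binom ck\Delta^k,\]
so that $\phi_b\phi_c=\phi_{b+c}$. Define $f\ast g=\sum_k\Delta^k(f)\binom{\Gamma}{k}(g)$. If $g$ has weight $q$, then
\begin{equation}\label{mult}
f\ast g=\phi_q(f)\,g\qquad\text{and}\qquad fg=\phi_{-q}(f)\ast g.
\end{equation}
The next lemma is known \cite{CGG,Pym,BL}, but one computation proves it.

\begin{lemma}\label{lem:assoc}
The product $\ast$ is associative, and every $\phi_c$ is an automorphism of $(S,\ast)$.
\end{lemma}

\begin{proof}
The Leibniz rule and the identity $(1+s+t)^c=\sum_k\binom ck(1+s)^{c-k}t^k$ give $\phi_c(fg)=\sum_k\binom ck\phi_{c-k}(f)\Delta^k(g)$. So if $g$ has weight $q$, then
\[\phi_c(f\ast g)=\sum_k\binom ck\phi_{c+q-k}(f)\,\Delta^k(g)=\phi_c(f)\ast\phi_c(g).\]
Now multiply the first equality on the right by an element $h$ of weight $c$. Since $\Delta^k(g)h$ has weight $c+q-k$, we obtain $(f\ast g)\ast h=f\ast(g\ast h)$.
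\end{proof}

Fix $n\geq1$ and $a\in\kk$. Let $A=\kk[X_0,\dots,X_n]$, let $V$ be the span of the $X_i$, and set
\[\Delta(X_i)=X_{i-1}\quad(X_{-1}=0),\qquad \Gamma(X_i)=z_iX_i,\qquad z_i=a+i,\qquad \tau=\sum_{i=0}^nz_i.\]
Then $R=R(n,a)$ is the algebra $(A,\ast)$, and $A(n,a)$ is $A$ with the bracket $\{f,g\}=\Delta(f)\Gamma(g)-\Gamma(f)\Delta(g)$. Juxtaposition always denotes the undeformed product.

The algebra $R$ is graded by polynomial degree. Filtering it by the sum of the indices in a monomial gives the associated graded ring $A$. Hence $R$ is a noetherian domain generated by $V$.

All weights below lie in the torsion-free group $\ZZ+\ZZ a$, which we totally order so that $1>0$. For weight vectors $f$ and $g$, the product $f\ast g$ is $fg$ plus terms of lower weight.

\section{The Nakayama automorphism}\label{NAKAYAMA}

In this section we prove Theorem~\ref{ithm:CY}. Put $R^e=R\otimes R^{\rm op}$. For an automorphism $\mu$, let ${}^1R^\mu$ be the bimodule $R$ with its right action twisted by $\mu$. Recall that $R$ is \emph{skew Calabi-Yau of dimension $d$} if it has a finite resolution by finitely generated projective bimodules, and $\Ext^i_{R^e}(R,R^e)$ is ${}^1R^\mu$ for $i=d$ and zero otherwise. The \emph{Nakayama automorphism} $\mu$ is unique up to inner automorphisms, and $R$ is \emph{Calabi-Yau} when $\mu$ is inner.

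\begin{theorem}\label{thm:Nak}
The algebra $R$ is skew Calabi-Yau of dimension $n+1$, with Nakayama automorphism $\phi_{\tau-1}$.
\end{theorem}

Let $E=\bigoplus_m E_m$ be the exterior algebra of $V^*$, and let $\xi_0,\dots,\xi_n$ be the basis dual to the $X_i$. Define ordinary (unsigned) derivations of $E$ by
\[\Delta(\xi_i)=\xi_{i+1}\quad(\xi_{n+1}=0),\qquad \Gamma(\xi_i)=-z_i\xi_i.\]
Again $\Delta$ lowers weights by $1$, so Lemma~\ref{lem:assoc} gives an associative product $\ast$ on $E$. The actions of $\Delta$ on $V$ and $V^*$ are transposes of each other, so
\begin{equation}\label{transpose}
\sum_i\phi_c(X_i)\otimes\xi_i=\sum_iX_i\otimes\phi_c(\xi_i).
\end{equation}
By \eqref{mult} and \eqref{transpose}, the two deformations cancel:
\begin{equation}\label{square}
\sum_{i,j}X_i\ast X_j\otimes\xi_i\ast\xi_j=\sum_{i,j}\phi_{z_j}(X_i)X_j\otimes\phi_{-z_j}(\xi_i)\wedge\xi_j=\sum_{i,j}X_iX_j\otimes\xi_i\wedge\xi_j=0.
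\end{equation}
Identify $E_{n+1}$ with $\kk$ by the linear map $\int$ sending $\xi_0\wedge\dots\wedge\xi_n$ to $1$. The following lemma is the key step.

\begin{lemma}\label{lem:trace}
For $f\in E_n$ and $\xi\in E_1$ we have $\int f\ast\xi=(-1)^n\int\phi_{\tau-1}(\xi)\ast f$.
\end{lemma}

\begin{proof}
We may assume that $f$ has weight $p$ and $\xi$ has weight $q$. Then $f\ast\xi=\phi_q(f)\wedge\xi$ and $\phi_{\tau-1}(\xi)\ast f=\phi_{p+\tau-1}(\xi)\wedge f$. The line $E_{n+1}$ has weight $-\tau$. So in each product only the term containing $\Delta^k$ with $k=p+q+\tau$ survives, and both products vanish unless $k$ is a nonnegative integer. As $\Delta$ kills $E_{n+1}$, we can integrate by parts:
\[\int f\ast\xi=\binom qk\int\Delta^k(f)\wedge\xi=(-1)^k\binom qk\int f\wedge\Delta^k(\xi).\]
On the other hand, $p+\tau-1=k-q-1$, so
\[(-1)^n\int\phi_{\tau-1}(\xi)\ast f=\binom{k-q-1}{k}\int f\wedge\Delta^k(\xi).\]
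The two coefficients are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Nak}]
The dual space $E^*$ is a bimodule over $(E,\ast)$, with $(w\xi)(f)=w(\xi\ast f)$ and $(\xi w)(f)=w(f\ast\xi)$. Put $K_m=R\otimes E_m^*\otimes R$ and define $d:K_m\to K_{m-1}$ by
\[d(r\otimes w\otimes s)=\sum_i r\ast X_i\otimes w\xi_i\otimes s+(-1)^m\sum_i r\otimes\xi_iw\otimes X_i\ast s.\]
The two sums define commuting operators, and each has square zero by \eqref{square}. Thus $K$ is a complex of finitely generated free bimodules, augmented by the multiplication map $K_0\to R$.

Let $L=\Hom_{R^e}(K,R^e)$. We identify the bimodule $L^m$ with $R\otimes E_m\otimes R$, letting $r\otimes f\otimes s$ stand for the map $1\otimes w\otimes1\mapsto w(f)\,s\otimes r$. The differential $L^m\to L^{m+1}$ is then
\[\partial(r\otimes f\otimes s)=\sum_i r\otimes\xi_i\ast f\otimes X_i\ast s-(-1)^m\sum_i r\ast X_i\otimes f\ast\xi_i\otimes s.\]

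We claim that $K\to R\to0$ is exact and that $L$ is exact except at $L^{n+1}$. Give $E^*$ the weights dual to those of $E$, and place $E_m^*$ in degree $m$ and $E_m$ in degree $-m$. The differentials preserve degree. Each is the sum of a weight-preserving map, obtained by using the undeformed products, and a map that lowers weight. The undeformed complexes are the Koszul resolution of $A$ for the regular sequence $X_i\otimes1-1\otimes X_i$ in $A\otimes A$, and its dual. They have the exactness that we claim. So, at the places in question, the component of highest weight of a homogeneous cycle is an undeformed boundary. Subtracting the corresponding deformed boundary lowers the highest weight of the cycle. Only finitely many weights occur in each degree, so repeating this proves the claim.

It remains to compute the cokernel of $\partial:L^n\to L^{n+1}=R\otimes R$. For $f\in E_n$ put $v_f=\sum_i\left(\int\xi_i\ast f\right)X_i\in V$. Lemma~\ref{lem:trace} and \eqref{transpose} give
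\[\partial(1\otimes f\otimes1)=1\otimes v_f-\phi_{\tau-1}(v_f)\otimes1.\]
If $f$ is the wedge of all the $\xi_i$ except $\xi_j$, and $p$ is its weight, then $v_f=\pm\phi_p(X_j)$, which is $\pm X_j$ plus terms of lower weight. So the $v_f$ span $V$. Since $V$ generates $R$ and $\phi_{\tau-1}$ is an automorphism, the map $r\otimes s\mapsto r\ast\phi_{\tau-1}(s)$ identifies the cokernel with ${}^1R^{\phi_{\tau-1}}$.
\end{proof}

\begin{corollary}\label{cor:CY}
The algebra $R(n,a)$ is Calabi-Yau exactly when $a=-\frac{(n+2)(n-1)}{2(n+1)}$.
\end{corollary}

\begin{proof}
The units of the connected graded domain $R$ are scalars, so its only inner automorphism is the identity. As $\phi_c(X_1)=X_1+cX_0$, the algebra is Calabi-Yau if and only if $\tau=1$. Solve $(n+1)a+\binom{n+1}2=1$ for $a$.
\end{proof}

\begin{corollary}\label{cor:AS}
The algebra $R$ is Koszul and Artin-Schelter regular of global dimension $n+1$. Its defining relations are
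\begin{equation}\label{rel}
\phi_{-z_j}(X_i)\ast X_j=\phi_{-z_i}(X_j)\ast X_i\qquad(0\leq i<j\leq n).
\end{equation}
\end{corollary}

\begin{proof}
The resolutions $K\to R$ and $L\to{}^1R^{\phi_{\tau-1}}$ split as complexes of one-sided modules. Hence $K\otimes_R\kk$ is a linear free resolution of $\kk$ of length $n+1$, and its $R$-dual $\kk\otimes_RL$ has cohomology $\kk$, concentrated in position $n+1$. The same holds on the other side. Since $R$ has the Hilbert series of $A$, it has polynomial growth. So $R$ is Koszul and regular of global dimension $n+1$, and it has $\dim E_2=\binom{n+1}2$ relations, all quadratic. Both sides of \eqref{rel} equal $X_iX_j$. These relations are linearly independent, because their terms of highest weight are $X_i\otimes X_j-X_j\otimes X_i$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:Nak} applies to any linear derivations of $A$ with $[\Delta,\Gamma]=\Delta\neq0$ and $\Gamma$ diagonalisable: use the transposes of $\Delta$ and $-\Gamma$ on $V^*$, and order the group generated by $1$ and the weights. Thus $(A,\ast)$ is Calabi-Yau if and only if $\Gamma$ has trace $1$ on $V$. Compare \cite{BL}.
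\end{remark}

\section{Point modules}\label{POINTS}

In this section we solve the multilinearised relations of $R$ using a generating function. Identify $V^*$ with $\kk[t]/(t^{n+1})$ by $\xi_i\mapsto t^i$, so that $\phi_c$ acts as multiplication by $(1+t)^c$. For $1\leq k\leq n$ put
\[C_k=\{t^{n-k}(1+t)^\lambda\}_\lambda\cup\{t^n\}\subseteq\PP(V^*).\]
The polynomials $\binom\lambda0,\dots,\binom\lambda k$ form a basis of the polynomials in $\lambda$ of degree at most $k$. So $C_k$ is a rational normal curve of degree $k$ in the subspace $X_0=\dots=X_{n-k-1}=0$, and $t^n$ is its point $\lambda=\infty$.

\begin{theorem}\label{thm:points}
The right point modules of $R$ are parameterised by a closed subscheme of $\PP(V^*)$ with support $C_1\cup\dots\cup C_n$. Up to isomorphism, this scheme is independent of $a$ and also parameterises the left point modules.
\end{theorem}

We use the standard description in \cite[Section~3]{ATV}. Let $\mathcal P_m\subseteq\PP(V^*)^m$ be the scheme of sequences $(p_1,\dots,p_m)$ such that each $p_i\otimes p_{i+1}$ kills the relations \eqref{rel}. The right point scheme is the inverse limit of the $\mathcal P_m$ under the maps forgetting the last term. For left modules one forgets the first term instead.

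The value of $p\otimes q$ on $\phi_{-z_j}(X_i)\otimes X_j$ is the coefficient of $s^it^j$ in
\[F_a(p,q)=(1+s)^{-a}\,p(s)\,q\Big(\frac t{1+s}\Big)\in\kk[s,t]/(s^{n+1},t^{n+1}).\]
Therefore $p\otimes q$ kills the relations if and only if $F_a(p,q)$ is symmetric in $s$ and $t$.

\begin{proposition}\label{prop:sym}
Let $p$ and $q$ be nonzero, with coefficients in an extension field of $\kk$. Then $F_a(p,q)$ is symmetric if and only if, up to scalars, $q=t^m(1+t)^\lambda$ and $p=(1+t)^{a+m}q$ for some $\lambda$ and some $0\leq m\leq n$.
\end{proposition}

\begin{proof}
For such a pair, $F_a(p,q)=(st)^m(1+s+t)^\lambda$ is symmetric. Conversely, suppose that $F_a(p,q)$ is symmetric. Its lowest term shows that $p$ and $q$ have the same order $m$. Rescale so that $p=t^mf$ and $q=t^mg$ with $f(0)=g(0)=1$, and put $\ell=n-m$. We may assume that $\ell\geq1$. Then
\[G(s,t)=(1+s)^{-a-m}f(s)\,g\Big(\frac t{1+s}\Big)\]
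is symmetric modulo $(s^{\ell+1},t^{\ell+1})$. Setting $t=0$ in $G(s,t)=G(t,s)$ gives $f(s)=(1+s)^{a+m}g(s)$. Let $\lambda=g'(0)$. Comparing the coefficients of $t$ now gives $\lambda g(s)/(1+s)=\lambda g(s)-sg'(s)$, that is,
\[s(1+s)g'(s)\equiv\lambda sg(s)\pmod{s^{\ell+1}}.\]
So the coefficients of $g$ satisfy $(j+1)g_{j+1}=(\lambda-j)g_j$ for $j<\ell$, and $g\equiv(1+s)^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
By Proposition~\ref{prop:sym}, $\mathcal P_2$ is supported on the graph of a bijection of $C_1\cup\dots\cup C_n$. Both maps $\mathcal P_{m+1}\to\mathcal P_m$ are projective, and their fibres are linear spaces with at most one point. They are therefore closed immersions. Since $\mathcal P_1=\PP(V^*)$ is noetherian, both inverse systems stabilise. So both point schemes are isomorphic to $\mathcal P_m$ for large $m$, and have the stated support. Finally,
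\[F_0\big((1+t)^{ia}p,\,(1+t)^{(i+1)a}q\big)=(1+s+t)^{(i+1)a}F_a(p,q),\]
and the factor on the right is a symmetric unit. Hence the linear changes of coordinates $p_i\mapsto(1+t)^{ia}p_i$ identify the schemes $\mathcal P_m$ for $R(n,a)$ with those for $R(n,0)$.
\end{proof}

\section{Primes of $R$ and Poisson primes of $A$}\label{PRIMES}

In this section we compare the two spectra directly, without the results of Jordan \cite{Jordan} on Ore extensions that are used in \cite{LS}.

\begin{theorem}\label{thm:spec}
The spaces $\Spec R$ and $\Pspec A$ are homeomorphic. Each is a finite disjoint union of locally closed strata, homeomorphic to quasiprojective varieties. If $n\geq3$, the largest dimension of a stratum is $n-1$ when $a\in\QQ$ and $n-2$ when $a\notin\QQ$.
\end{theorem}

We use one standard fact: in a commutative noetherian $\QQ$-algebra, a derivation preserving an ideal preserves the primes minimal over it \cite[Theorem~1]{Seidenberg}.

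Call a subspace of $A$ \emph{stable} if $\Delta$ and $\Gamma$ preserve it. A stable subspace is spanned by weight vectors. By \eqref{mult}, it is an ideal of $A$ if and only if it is an ideal of $R$, and it is then a Poisson ideal. For example, $I_j=(X_0,\dots,X_{j-1})$ is stable, and \eqref{mult} shows that it has these generators in both rings.

\begin{lemma}\label{lem:stable}
A stable ideal $P$ is prime in $A$ if and only if it is prime in $R$.
\end{lemma}

\begin{proof}
If $A/P$ is a domain, so is $R/P$, as one sees from the terms of highest weight. Conversely, let $P$ be prime in $R$. The primes of $A$ minimal over $P$ are stable, and some product of them lies in $P$. Since $I\ast J\subseteq IJ$ for stable ideals $I$ and $J$, one of these primes equals $P$.
\end{proof}

We now define a stable prime $Q\subseteq I_n$. If $a=-j$ for an integer $0\leq j<n$, let $Q$ be the kernel of the homomorphism $A\to\kk[u,v]$ given by
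\[I_j\mapsto0,\qquad X_{j+i}\mapsto u^{n-j-i}v^i/i!\quad(0\leq i\leq n-j).\]
This map carries $\Delta$ and $\Gamma$ to $u\partial_v$ and $v\partial_v$, and its image is a Veronese subring. For all other $a$, let $Q=I_n$.

\begin{lemma}\label{lem:dichotomy}
Let $P$ be a prime of $R$ or a Poisson prime of $A$. Then $P$ is stable or $P\supseteq Q$.
\end{lemma}

\begin{proof}
Suppose that $P\not\supseteq Q$, and let $j$ be least with $X_j\notin P$. Then $j<n$ and $I_j\subseteq P$.

We first find $g\notin P$, of weight $e\neq0$, with $\Delta^k(g)\in P$ for all $k\geq1$. If $a+j\neq0$, take $g=X_j$. Otherwise choose a weight vector $h\in Q\smallsetminus P$, and let $g$ be the last of $h,\Delta(h),\Delta^2(h),\dots$ that lies outside $P$. Modulo $I_j$, an element of weight zero is a polynomial in $X_j$, and $Q$ contains no nonzero polynomial in $X_j$. Hence $e\neq0$.

Modulo $P$, we have for all $f$
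\[f\ast g\equiv g\ast\phi_e(f)\qquad\text{or, in the Poisson case,}\qquad\{f,g\}\equiv e\,g\,\Delta(f).\]
The first congruence follows from \eqref{mult}. It shows that $g$ is a nonzero normal element of the prime ring $R/P$, hence not a zero divisor, and so $\phi_e(P)\subseteq P$. As $e\neq0$, the operator $\Delta$ is a power series in the locally nilpotent operator $\phi_e-1$. Thus $\Delta(P)\subseteq P$ in both cases.

Likewise, $X_j$ is not a zero divisor modulo $P$. Modulo $I_j$ we have
\[X_{j+1}\ast f-\phi_{-z_{j+1}}(f)\ast X_{j+1}\equiv X_j\ast\Gamma(f),\qquad \{X_{j+1},f\}+z_{j+1}X_{j+1}\Delta(f)\equiv X_j\Gamma(f).\]
It follows that $\Gamma(P)\subseteq P$.
\end{proof}

\begin{lemma}\label{lem:theta}
The bracket on $A/Q$ is zero, and there is an algebra isomorphism $\theta:A/Q\to R/Q$ that maps each stable subspace onto itself.
\end{lemma}

\begin{proof}
If $Q=I_n$, then $\Delta$ vanishes on $A/Q$, and we take the identity. Otherwise we work in $\kk[u,v]$, where
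\[\{u,v\}=0,\qquad u\ast f=uf=f\ast u,\qquad v\ast f=vf+uv\,\partial_v(f).\]
So $\theta(u^lv^i)=u^lv^{\ast i}$ defines a degree-preserving homomorphism $\kk[u,v]\to(\kk[u,v],\ast)$. The power $v^{\ast i}$ is $v^i$ plus a linear combination of the $\Delta^r(v^i)$ with $r\geq1$. Thus $\theta$ acts on each weight space as a polynomial in $\Delta$ with constant term $1$. It is therefore bijective on every stable subspace, in particular on $A/Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Send each stable prime to itself, and use $\theta$ on the primes containing $Q$. By the three lemmas, this is a well-defined bijection $\Pspec A\to\Spec R$. To see that it preserves inclusions in both directions, we need only consider a stable prime $P$ and a prime $P'\supseteq Q$. Here $P\subseteq P'$ is equivalent to $P+Q\subseteq P'$, and $\theta$ fixes $(P+Q)/Q$. In both spectra, every closed set is a finite union of sets of the form $\{P':P'\supseteq P\}$. So the bijection is a homeomorphism.

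The primes containing $Q$ form the closed stratum $\Spec A/Q$. It has dimension $1$ or $2$, and the latter occurs only for integral $a$. Every other prime $P$ is stable, and the least $j$ with $X_j\notin P$ satisfies $j<n$. Passing to $A/I_j$ replaces $(n,a)$ by $(n-j,a+j)$, so it suffices to describe the stable primes that do not contain $X_0$.

We use the same coordinates as \cite[Section~3]{LS}:
\[x=X_1/X_0,\qquad Y_i=\sum_{k\geq0}\frac{(-x)^k}{k!}\Delta^k(X_i)\quad(2\leq i\leq n).\]
This change of variables is triangular, so $A[X_0^{-1}]=B[x]$ with $B=\kk[X_0^{\pm1},Y_2,\dots,Y_n]$. Here $\Delta=\partial/\partial x$, and $Y_i$ has weight $a+i$. An ideal preserved by $\partial/\partial x$ is extended from $B$. So our primes correspond to the primes of $B$ that are graded by weight.

As in \cite{GL}, we stratify these by the set $T=\{i:Y_i\notin P\}$. The primes with a given $T$ correspond to the graded primes of $\kk[X_0^{\pm1},Y_i^{\pm1}:i\in T]$. This ring is a Laurent polynomial ring over its weight zero part $Z_T$, and its graded primes are exactly the extensions of the primes of $Z_T$. Moreover, $\Spec Z_T$ is a torus of dimension
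\[1+|T|-\operatorname{rank}_\ZZ\langle a,\ a+i:i\in T\rangle.\]
Removing the primes that contain $Q$ leaves an open subset of this torus, which we take as a stratum.

If $T$ is empty, the dimension is at most $1$. Otherwise it is $|T|$ for $a\in\QQ$ and $|T|-1$ for $a\notin\QQ$. For $n\geq3$, the maximum over all strata is therefore attained at $j=0$ and $T=\{2,\dots,n\}$. This stratum is nonempty, since it contains the zero ideal, and it has the stated dimension.
\end{proof}

\begin{remark}
In \cite[Theorem~7.1]{LS} the homeomorphism is stated to be the identity on subspaces. Our proof confirms this for $a\notin\{0,-1,\dots,1-n\}$, but in general the correction $\theta$ is needed. For example, the maximal ideal of the commutative ring $R(1,0)$ generated by $X_0-1$ and $X_1-1$ contains $X_1\ast X_1-1=X_1^2+X_0X_1-1$. This polynomial does not vanish at $(1,1)$, so that subspace is not an ideal of $A$.
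\end{remark}

\begin{thebibliography}{ATV90}

\bibitem[AS87]{AS}
M.~Artin and W.~F.~Schelter, \emph{Graded algebras of global dimension $3$}, Adv. Math. \textbf{66} (1987), 171--216.

\bibitem[ATV90]{ATV}
M.~Artin, J.~Tate, and M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I, Progr. Math., vol.~86, Birkh\"auser, 1990, pp.~33--85.

\bibitem[BL24]{BL}
V.~Beck and C.~Lecoutre, \emph{Rank two Artin-Schelter regular algebras and non commuting derivations}, arXiv:2402.09832.

\bibitem[Bj\"o89]{Bjork}
J.-E.~Bj\"ork, \emph{The Auslander condition on Noetherian rings}, Lecture Notes in Math., vol.~1404, Springer, 1989, pp.~137--173.

\bibitem[CGG89]{CGG}
V.~Coll, M.~Gerstenhaber, and A.~Giaquinto, \emph{An explicit deformation formula with noncommuting derivations}, Ring theory 1989, Israel Math. Conf. Proc., vol.~1, Weizmann, 1989, pp.~396--403.

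\bibitem[Dav15]{Davies}
A.~Davies, \emph{Cocycle twists of algebras}, arXiv:1502.06101.

\bibitem[DS11]{DS}
B.~Durhuus and A.~Sitarz, \emph{Star product realizations of $\kappa$-Minkowski space}, arXiv:1104.0206.

\bibitem[Gin06]{Ginzburg}
V.~Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

\bibitem[GL00]{GL}
K.~R.~Goodearl and E.~S.~Letzter, \emph{The Dixmier-Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

\bibitem[JH23]{JH}
E.~Jones-Healey, \emph{Drinfeld twists of Koszul algebras}, arXiv:2306.08983.

\bibitem[Jor14]{Jordan}
D.~A.~Jordan, \emph{Ore extensions and Poisson algebras}, Glasgow Math. J. \textbf{56} (2014), 355--368.

\bibitem[Lev92]{Lev}
T.~Levasseur, \emph{Some properties of noncommutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem[LS16]{LS}
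C.~Lecoutre and S.~J.~Sierra, \emph{A new family of Poisson algebras and their deformations}, arXiv:1611.04306.

\bibitem[Pym15]{Pym}
B.~Pym, \emph{Quantum deformations of projective three-space}, Adv. Math. \textbf{281} (2015), 1216--1241.

\bibitem[RRZ14]{RRZ}
M.~Reyes, D.~Rogalski, and J.~J.~Zhang, \emph{Skew Calabi-Yau algebras and homological identities}, Adv. Math. \textbf{264} (2014), 308--354.

\bibitem[Sei67]{Seidenberg}
A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem[VdB97]{VdB}
M.~Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997), 662--679.

\end{thebibliography}

\end{document}
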